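\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{defin}{Definition}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\E}{\mathbb{E}}

\title{A short proof that a Hamilton cycle can be found\\ in optimal expected time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alon and Krivelevich proved that for $p\geq 70n^{-1/2}$ one can find a Hamilton cycle in $G(n,p)$, or decide that there is none, in expected time $(1+o(1))n/p$. We give a short self-contained proof. Our algorithm grows a single path by extensions and rotations. In the rare event that this fails, it repairs a Hamilton cycle of the complete graph by exchanging at most four edges at a time, and it keeps dynamic programming as a last resort.
\end{abstract}

\section{Introduction}\label{sec-intro}

The Hamiltonicity of random graphs is well understood. By the theorem of Koml\'os and Szemer\'edi \cite{KS} and Bollob\'as \cite{B}, the binomial random graph $G(n,p)$ has a Hamilton cycle with high probability once $np-\log n-\log\log n\to\infty$. Such a cycle can also be found in polynomial time with high probability. This was shown by Angluin and Valiant \cite{AV} for $p\geq C\log n/n$, and by Bollob\'as, Fenner and Frieze \cite{BFF} down to the threshold.

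It is harder to be correct on every input and still be fast in expectation, since the exceptional graphs must then be paid for. Gurevich and Shelah \cite{GS} achieved expected time $O(n/p)$ for constant $p$, and Thomason \cite{T} did so for $p\geq 12n^{-1/3}$. Alon and Krivelevich \cite{AK} reached $p\geq 70n^{-1/2}$ with expected time $(1+o(1))n/p$. This is optimal, as about $n/p$ entries of the adjacency matrix must be read before $n$ edges are seen. Anastos \cite{A1,A2} later obtained expected time $O(n/p)$ for all $p\geq 100\log n/n$, by a considerably longer argument.

In this paper we give a simple proof of the theorem of Alon and Krivelevich.

\begin{thm}\label{main}
There is a deterministic algorithm which, given a graph, finds a Hamilton cycle in it or correctly declares that there is none, and whose expected running time on $G\sim G(n,p)$ is $(1+o(1))n/p$ whenever $p\geq 70n^{-1/2}$.
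\end{thm}

The algorithm, called \emph{PEX} (path and exchange), does not need to know $p$. Following the scheme of \cite{GS,T,AK}, it has three components, each called only if the previous one fails.
\begin{itemize}
\item \emph{PEX1} extends a path greedily, and rotates it whenever it is stuck.
\item \emph{PEX2} finds by brute force a Hamilton cycle of $K_n$ that uses only edges of $G$ at the vertices of small degree. It then removes the non-edges of $G$ from this cycle by local search.
\item \emph{PEX3} is the standard exponential time algorithm.
\end{itemize}
The main simplification is in the second component. The algorithm of \cite{AK} covers the vertices of small degree using a matching argument, links the resulting paths into a short cycle, and enlarges this cycle by two different procedures, each with a case analysis. Our cycle is spanning from the outset, and one exchange lemma (Lemma \ref{exchange}), with no cases, replaces all of this.

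Several ingredients come from earlier work. Rotations are due to P\'osa \cite{P}, and \emph{PEX1} is a deterministic variant of the procedure of Angluin and Valiant \cite{AV}. Its cost is measured through positive answers to queries, as in \cite{AK,FKSV}. Handling the vertices of small degree exactly, while treating the others as a clique, is an idea of Thomason \cite{T}. Removing artificial edges one at a time goes back to the closure method of Bondy and Chv\'atal \cite{BC}. Anastos \cite{A1} also combines artificial edges with a brute force cover of an exceptional set. The move in Lemma \ref{exchange}, with two rotations at one end of a path and one at the other, is used in \cite{AK} to absorb a vertex. McDiarmid and Yolov \cite{MY} close paths under a related hypothesis on bipartite holes, and keeping track of segments left intact by rotations is familiar from, for example, \cite{HKS}. Our proof uses none of the results of these papers.

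Section \ref{sec-pre} fixes conventions and Section \ref{sec-alg} describes the algorithm. Theorem \ref{main} is proved in Section \ref{sec-time}, and Section \ref{sec-rem} contains some remarks.

\section{Preliminaries}\label{sec-pre}

Throughout, $G$ has vertex set $[n]$ with $n\geq 3$, and logarithms are natural. In all estimates $n$ is assumed to be large. We put $a:=\lceil\sqrt n\,\rceil$.

\begin{defin}
A vertex is \emph{small} if its degree in $G$ is less than $4a$, and $S$ denotes the set of small vertices. A \emph{gap} of a cycle in $K_n$ is an edge of the cycle that is not an edge of $G$.
\end{defin}

The input is the adjacency matrix of $G$, and a \emph{query} reads one entry. The leading constant in Theorem \ref{main} refers to queries, as it does in \cite{AK}: one query with a bounded amount of bookkeeping takes one unit of time. All other computation is charged in full. In particular, \emph{PEX} performs $O(n/p)$ operations in expectation on a random access machine.

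A query is \emph{positive} if it finds an edge and \emph{negative} otherwise. It is \emph{fresh} if the same pair has not been queried before. When a deterministic algorithm runs on $G(n,p)$, each fresh query is positive with probability $p$, conditionally on all earlier answers. Consider a family of fresh queries such that membership of each query is determined by the earlier answers. Then:
\begin{itemize}
\item[(F1)] the expected number of positive queries in the family is $p$ times its expected size;
\item[(F2)] the probability that the family begins with $m$ negative queries is at most $(1-p)^m$.
\end{itemize}

\section{The \emph{PEX} algorithm}\label{sec-alg}

\emph{PEX} runs the following three components in order, and stops as soon as one of them returns an answer.

\subsection{\emph{PEX1}}

We keep a path $P$ starting at vertex $1$ in an array, and the vertices outside $P$ in a linked list $L$. Initially $P=(1)$, $L=(2,\dots,n)$, and no vertex is marked. The algorithm proceeds in \emph{rounds}. In each round, $x$ denotes the last vertex of $P$. The \emph{targets} are the vertices of $L$, except that when $L$ is empty the only target is vertex $1$.

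\begin{itemize}
\item[\textbf{Step 1.}] Query $xw$ for the targets $w$ in turn, until an edge is found. If its target $w$ is in $L$, move $w$ to the end of $P$ and start a new round. If $w=1$, return the resulting Hamilton cycle. If no edge is found, go to Step 2.
\item[\textbf{Step 2.}] Mark $x$. Walk backwards along $P$ from $x$, querying $xy$ for each $y\neq 1$ whose successor on $P$ is unmarked, until an edge is found. Reverse the part of $P$ after $y$, so that the old successor of $y$ becomes the last vertex, and start a new round. If no edge is found, fail.
\end{itemize}

At all times $P$ is a path in $G$. Each round starts with $x$ unmarked, so each round but the last either shortens $L$ or marks a new vertex. Hence on any input there are at most $2n$ rounds, and the running time is $O(n^2)$.

\subsection{\emph{PEX2}}

\begin{itemize}
\item[\textbf{Step 1.}] Compute $S$. Try all ways of choosing two edges of $G$ at each vertex of $S$, until the set of chosen edges extends to a Hamilton cycle $C$ of $K_n$. If no choice works, declare that $G$ is not Hamiltonian.
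\item[\textbf{Step 2.}] As long as possible, exchange at most four edges of $C$ for other edges of $K_n$, so that $C$ remains a Hamilton cycle and its set of gaps shrinks to a proper subset. At the end, return $C$ if it has no gaps, and fail otherwise.
\end{itemize}

\begin{lemma}\label{sound}
Any answer returned by PEX2 is correct, and its running time is at most $n^{2|S|+O(1)}$. Throughout Step 2, no gap of $C$ has a small endpoint.
\end{lemma}

\begin{proof}
A Hamilton cycle of $G$ supplies a successful choice in Step 1, and a Hamilton cycle of $K_n$ without gaps lies in $G$. So both kinds of answer are correct.

Step 1 examines at most $n^{2|S|}$ choices. Each takes polynomial time, since a set of edges extends to a Hamilton cycle of $K_n$ exactly when it is such a cycle or a union of vertex-disjoint paths. Step 2 makes at most $n$ exchanges, each found by trying $n^{O(1)}$ candidates.

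Finally, after Step 1 the two edges of $C$ at any small vertex are the chosen ones, and Step 2 creates no new gaps.
\end{proof}

\subsection{\emph{PEX3}}

This is the dynamic programming algorithm of Bellman \cite{Bel} and of Held and Karp \cite{HK}. For all $U\subseteq[n]$ and $v\in U$, in order of increasing $|U|$, it determines whether $G[U]$ has a Hamilton path from $1$ to $v$. It thereby finds a Hamilton cycle, or shows that there is none, in time $2^n n^{O(1)}$.

Since no component returns a wrong answer and \emph{PEX3} never fails, \emph{PEX} is correct on every input.

\section{Expected time complexity of \emph{PEX}}\label{sec-time}

From now on $p\geq 70n^{-1/2}$ and $G\sim G(n,p)$. Let $T$ and $T_1$ be the running times of \emph{PEX} and \emph{PEX1}, and let $F$ be the event that \emph{PEX1} fails. By Lemma \ref{sound},
\[
\E[T]\;\leq\;\E[T_1]+n^{O(1)}\,\E\big[\mathbf 1_F\, n^{2|S|}\big]+2^n n^{O(1)}\Pr[\mbox{\emph{PEX2} fails on }G].
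\]
Theorem \ref{main} therefore follows from three estimates, which we prove in turn:
\begin{itemize}
\item $\E[T_1]=(1+o(1))n/p$;
\item $\E\big[\mathbf 1_F\, n^{2|S|}\big]=n^{-\omega(1)}$;
\item $\Pr[\mbox{\emph{PEX2} fails on }G]\leq e^{-2n}$.
\end{itemize}

\subsection{Running time and probability of failure of \emph{PEX1}}

\begin{lemma}\label{fast}
We have $\Pr[F]=n^{-\omega(1)}$ and $\E[T_1]=(1+o(1))n/p$.
\end{lemma}

\begin{proof}
The \emph{opening} of the run lasts until $L$ becomes empty or Step 1 first finds no edge. All of its queries are fresh, and at most $n-1$ of them are positive. By (F1), it makes at most $n/p$ queries in expectation. It makes at least $n-1$ queries, so the $O(n)$ operations for initialization and output can be counted as their bookkeeping. We show that the rest of the run costs little.

Put $m:=\lceil(\log n)^2/p\rceil$, so that $m=o(n)$ and $m^2=o(n/p)$. A \emph{search} is either the set of queries made in one step of one round, or the set of all Step 1 queries with one given target. There are at most $5n$ searches, and a positive answer ends any search that contains it. By (F2), with probability at least $1-5n(1-p)^m=1-n^{-\omega(1)}$ the following event holds:
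\[
\mathcal E:\quad\mbox{every search contains fewer than $m$ fresh negative queries.}
\]
Assume $\mathcal E$. Then every search contains at most $m$ fresh queries, and we make three observations.

\medskip\noindent
(i) \emph{After the opening, all targets lie in a fixed set $R$ of size at most $m$.} When the opening ends, either $L$ is empty, or a single step has just made $|L|$ fresh negative queries. So $|L|<m$, and we take $R=L\cup\{1\}$ at that moment.

\medskip\noindent
(ii) \emph{At most $3m$ vertices are ever marked.} A vertex is marked only after it has been queried with every current target. Consider the last marking, if any, made while $L\neq\emptyset$, and take $w\in L$ at that moment. Every vertex marked so far has been queried with $w$, and every query so far that involves $w$ has $w$ as its target. Hence at most $m$ vertices are marked while $L\neq\emptyset$. Every vertex marked later has been queried with vertex $1$. A query involving vertex $1$ either has target $1$ or belongs to Step 1 of the first round, so there are at most $2m$ such vertices.

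\medskip\noindent
(iii) \emph{Step 2 always finds an edge among the $10m$ vertices preceding $x$.} By (i), $P$ has more than $n-m$ vertices, so these $10m$ vertices exist and differ from vertex $1$. We count the vertices $y$ for which $xy$ has already been queried, according to when this first happened:
\begin{itemize}
\item in Step 1, with $x$ as the target: at most $m$ vertices;
\item in the opening, with $y$ as the target: at most $m$ vertices, since $x$ is the last vertex in at most one round of the opening;
\item in a later Step 1, with $y$ as the target: at most $m$ vertices, since $y\in R$;
\item in an earlier Step 2: at most $3m$ vertices, since $x$ was then unmarked, and so $y$ is the vertex marked in that step.
\end{itemize}
At most $3m$ further vertices have a marked successor. If the walk passed all $10m$ vertices without finding an edge, it would therefore make at least $m$ fresh negative queries, contrary to $\mathcal E$.

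\medskip
By (iii), \emph{PEX1} does not fail on $\mathcal E$, so $\Pr[F]=n^{-\omega(1)}$. On $\mathcal E$ the opening is followed by $O(m)$ rounds, by (i) and (ii). Each takes time $O(m)$, including the reversal, by (i) and (iii). Outside $\mathcal E$ we use the worst case bound $O(n^2)$. Thus
\[
\E[T_1]\leq n/p+O(m^2)+O(n^2)\cdot n^{-\omega(1)}=(1+o(1))n/p .
\]
Conversely, a successful run makes at least $n$ fresh positive queries, so (F1) gives $\E[T_1]\geq(1-\Pr[F])\,n/p$.
\end{proof}

\subsection{Expected running time of \emph{PEX2}}

\begin{lemma}\label{small}
We have $\E\big[\mathbf 1_F\, n^{2|S|}\big]=n^{-\omega(1)}$.
\end{lemma}

\begin{proof}
Fix a set $U$ of $k\geq 1$ vertices. The number $X$ of edges meeting $U$ is binomial with at least $k(n-1)/2$ trials, and $U\subseteq S$ implies $X\leq 4ak$. By Markov's inequality,
\[
\Pr[U\subseteq S]\leq 2^{4ak}\,\E\big[2^{-X}\big]\leq 2^{4ak}(1-p/2)^{k(n-1)/2}\leq e^{k(3a-p(n-1)/4)}\leq e^{-k\sqrt n}.
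\]
There are at most $n^k$ such sets. Separating the case $S=\emptyset$ and using Lemma \ref{fast}, we get
\[
\E\big[\mathbf 1_F\, n^{2|S|}\big]\leq\Pr[F]+\sum_{k\geq1}\big(n^3e^{-\sqrt n}\big)^k=n^{-\omega(1)}.\qedhere
\]
\end{proof}

\subsection{Probability of failure of \emph{PEX2}}

We need only one property of $G$:
\[
(\ast)\qquad\mbox{for every set $A$ of $a$ vertices, at most $n/20$ vertices have no neighbour in $A$.}
\]

\begin{lemma}\label{holes}
The probability that $G$ violates $(\ast)$ is at most $e^{-2n}$.
\end{lemma}

\begin{proof}
A violation gives disjoint sets $A,B$ with $|A|=a$ and $|B|\geq n/20-a$ and with no edge between them. Since $pa\geq 70$, the probability that such sets exist is at most
\[
n^a\,2^n\,e^{-pa(n/20-a)}\leq e^{(\log 2-3.5+o(1))n}\leq e^{-2n}.\qedhere
\]
\end{proof}

\begin{lemma}\label{exchange}
Let $G$ satisfy $(\ast)$, let $C$ be a Hamilton cycle of $K_n$, and let $uv$ be a gap of $C$ with $u,v\notin S$. Then some Hamilton cycle of $K_n$ consists of edges of $C-uv$ and at most four further edges, all of which belong to $G$.
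\end{lemma}

\begin{proof}
Let $Q$ be the path $C-uv$, directed from $u$ to $v$. Superscripts $+$ and $-$ denote successors and predecessors on $Q$, for vertices and for sets. Suppose that a Hamilton path of $K_n$ starts at $x$, that $xy\in E(G)$, and that $z$ is the predecessor of $y$ on this path. \emph{Rotating at $y$} means reversing the part of the path before $y$. This replaces the edge $zy$ by $xy$, and makes $z$ the first vertex. (If $z=x$, nothing changes.)

\medskip\noindent
\emph{Two rotations give many first vertices.} Fix a set $A$ of $a$ neighbours of $u$. By $(\ast)$, at least $0.95n-a$ vertices $y\notin A$ have a neighbour in $A^-$. For each such $y$, choose $t\in A$ with $t^-y\in E(G)$, and rotate $Q$ first at $t$ and then at $y$. After the first rotation, every vertex other than $t$ that has a predecessor is joined to it by an edge of $Q$. As $y\neq t$, the second rotation produces a path starting at $y^-$ or $y^+$. So each first vertex arises from at most two vertices $y$, and we obtain a set $Z$ of at least $(0.95n-a)/2>0.3n$ first vertices. For each $z\in Z$ we have a Hamilton path $Q_z$ from $z$ to $v$, obtained from $Q$ by replacing at most two edges with edges of $G$.

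\medskip\noindent
\emph{One of these paths can be closed.} The vertex $v$ has at least $4a\geq 3a+2$ neighbours in $G$, all of them interior vertices of $Q$. Cut $Q$ at the $(a+1)$-th and the $(2a+2)$-th of them. This gives edge-disjoint subpaths $I_1,I_2,I_3$, where the interior of $I_j$ contains a set $W_j$ of $a$ neighbours of $v$. By $(\ast)$, all but at most $6\cdot n/20=0.3n$ vertices have a neighbour in each of the six sets
\[
W_1^+,\ W_1^-,\ W_2^+,\ W_2^-,\ W_3^+,\ W_3^-.
\]
Choose such a vertex $z\in Z$. The path $Q_z$ misses at most two edges of $Q$, so it contains some $I_j$ intact, in one direction or the other. The successors on $Q_z$ of the vertices of $W_j$ thus form one of the sets $W_j^+$, $W_j^-$. Hence $z$ is adjacent in $G$ to the successor $w'$ on $Q_z$ of some $w\in W_j$.

Follow $Q_z$ from $z$ to $w$, move to $v$, follow $Q_z$ backwards to $w'$, and return to $z$. This is a Hamilton cycle consisting of edges of $Q_z$ and the edges $wv,w'z$ of $G$, as required.
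\end{proof}

Suppose that $G$ satisfies $(\ast)$ and that $C$ has a gap at some point in Step 2 of \emph{PEX2}. By Lemma \ref{sound}, neither endpoint of the gap is small. Lemma \ref{exchange} then provides an exchange of at most four edges that removes this gap and creates no new one. So \emph{PEX2} can fail only if $G$ violates $(\ast)$, which by Lemma \ref{holes} has probability at most $e^{-2n}$. This is the last of the three estimates, and Theorem \ref{main} is proved. \qed

\section{Concluding remarks}\label{sec-rem}

\emph{PEX3} uses exponential space. As in \cite{AK}, one may replace it with the polynomial space algorithm of Gurevich and Shelah \cite{GS}, which takes time $4^{n+o(n)}$. The analysis is unaffected, because $4e^{-2}<1$.

The proof of Lemma \ref{fast} needs only $np/(\log n)^4\to\infty$, so the restriction on $p$ comes from \emph{PEX2}. For small vertices to be rare we need $a=O(np)$, and for violations of $(\ast)$ to be rare enough to pay for \emph{PEX3} we need $pa=\Omega(1)$. Together these force $p=\Omega(n^{-1/2})$. Our argument thus does not reach the sparser range treated by Anastos \cite{A1}, and it would be interesting to find an equally short proof there.

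\end{document}
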